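\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\tr}{{\operatorname{t}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\cH}{{\mathcal H}}

\newtheorem*{zeros}{\textit{Zeros of an Admissible Tau Function}}
\newtheorem*{signs}{\textit{Separation of the Signs}}
\newtheorem*{main}{\textit{Square Grammians and the Pfaffian Form}}
\newtheorem*{curves}{\textit{Doubled Theta Divisors and Involutions}}

\begin{document}

\title{Four odd times detect the Pfaffian form\\
of the Grammian solutions of the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Grammian tau function of the KP hierarchy, built on the zero
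background from arbitrary rational and soliton data. If it is a perfect
square in the four variables $t_1,t_3,t_5,t_7$, then it is the square of
a Pfaffian solution of the BKP hierarchy in all the odd times, up to an
exponential factor. None of $t_3,t_5,t_7$ can be left out, even if all
the other odd times are kept.
\end{abstract}

{\bf 1.} A BKP tau function is the square root of a special KP tau
function with its even times set to zero \cite{date}. Pfaffian formulae
for these roots were found in \cite{hirota,nimmo}. Liu and Ma\~nas
\cite{lm} derived them from the vectorial binary Darboux transformation:
under a differential constraint on the data, the Grammian determinant
becomes the square of a Pfaffian. The relation has since been worked out
for all polynomial BKP tau functions \cite{leur}, for Schur functions
\cite{ho} and in fermionic form \cite{z25}. Zabrodin \cite{z21} described
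it as a sticking together of Calogero--Moser particles in pairs.

These results start from the reduction and arrive at a square. The
published criteria that recognize the reduction inside the KP hierarchy
involve the Lax operator or the dependence on the even times
\cite{date,zrev}, and the same is true for the CKP hierarchy \cite{kz}.
Here we start from an unconstrained Grammian and assume only that it is a
square on the four-dimensional space of $t_1,t_3,t_5,t_7$. We show that
it can then be rebuilt from data that obey the constraints of \cite{lm}.
The sufficient condition of that paper thus becomes a characterization,
and we determine exactly which odd times are needed to test it.

The plan is the following. In \S 2 we fix the notation. In \S 3 we attach
a sign to each component of the zero set, and in \S 4 we show that
components of opposite signs never meet. These two sections hold on any
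background. The BKP constraint is derived in \S 5 and the Pfaffian form
in \S 6, where the main result is stated. Section 7 gives an application
to theta functions.

\medskip
{\bf 2.} Let $\bt=(t_1,t_2,\dots)$, $x=t_1$, $t=t_3$, $\D=\D/\D x$ and
$\eta=\sum_k t_kz^k$. The time $t_k$ has weight $k$. For a KP tau
function $\tau$ with dressing operator $K$ we write
\[
\psi=Ke^{\eta},\qquad \psi^*=(K^*)^{-1}e^{-\eta},\qquad L=K\D K^{-1}.
\]
We put $F=\ln\tau$, denote its derivatives by $F_j,F_{jk},\dots$, and set
\[
u=F_{11},\qquad \e=F_2+u,\qquad \eb=F_2-u .
\]
Then $\psi_t=B_3\psi$ and $\psi^*_t=-B_3^*\psi^*$, with
\begin{equation}\label{B3}
B_3=\D^3+3u\D+\tfrac32\e_x .
\end{equation}
The \emph{conjugate} $\bar\tau(\bt)=\tau(t_1,-t_2,t_3,-t_4,\dotsc)$ is
also a tau function. At zero even times, conjugation fixes $\tau$ and
interchanges $\e$ and $-\eb$. We shall use three standard facts.

\begin{enumerate}
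\item[(i)] Each $F_{jk}$ is a universal weighted homogeneous polynomial
in the $x$-derivatives of the functions $F_{1l}=\res L^l$, and these
derivatives can be prescribed freely at a point \cite{dn}. For example,
\begin{equation}\label{F14}
3F_{14}=2F_{23}+F_{1112}+6uF_{12}.
\end{equation}
\item[(ii)] Around any point, $\tau$ is a nonzero multiple of a Schur
function $s_\lambda$ plus terms of higher weight \cite{sw}. We have
$s_\lambda(x,0,\dotsc)=x^{|\lambda|}/\Pi(\lambda)$, where $\Pi(\lambda)$
is the product of the hook lengths. So $\tau$ does not vanish identically
on any line parallel to the $x$-axis. Also, $s_\lambda$ is independent of
$t_k$ if and only if $\lambda$ has no hook of length $k$.
\item[(iii)] The BKP constraint at zero even times is
\begin{equation}\label{bkp}
L^*=-\D L\D^{-1}.
\end{equation}
It is preserved by the odd flows and leaves the $x$-derivatives of the
$F_{1l}$ with $l$ odd free. When it holds, $\tau$ can be normalized so
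that, at zero even times, $\e=0$ and $\tau=\sigma^2$ with $\sigma$ a BKP
tau function \cite{date,zrev}. In particular
$P_6(D)\sigma\cdot\sigma=P_8(D)\sigma\cdot\sigma=0$ \cite{jm}, where
\begin{align*}
P_6&=D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5,\\
P_8&=D_1^8+7D_1^5D_3-35D_1^2D_3^2-21D_1^3D_5-42D_3D_5+90D_1D_7 .
\end{align*}
\end{enumerate}

The binary Darboux transformation \cite{oevel,lm} of the zero solution
has tau function $\det\Omega$. Here $\Omega$ is an $N\times N$ potential,
$\D\Omega=\bxi\otimes\bxi^*$, for wave functions $\xi_i$ and adjoint wave
functions $\xi_j^*$. The new wave function is
\begin{equation}\label{darboux}
\tilde\psi=e^\eta-\Omega(e^\eta,\bxi^*)\,\Omega^{-1}\bxi .
\end{equation}
We call $\det\Omega\not\equiv0$ a \emph{finite Grammian} if the $\xi_i$
and the $\xi_j^*$ are finite linear combinations of values and
$z$-derivatives of $e^{\eta}$ and $e^{-\eta}$, respectively. The
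integration constants in $\Omega$ are arbitrary. This class contains the
polynomial tau functions, the solitons and all their mixtures, and it is
closed under conjugation.

It is proved in \cite{lm} that if
\begin{equation}\label{constraint}
\bxi^*=\D\bxi^\tr,\qquad \Omega+\Omega^\tr=\bxi\otimes\bxi^\tr
\end{equation}
at zero even times, then there, with $S=\Omega-\Omega^\tr$,
\begin{equation}\label{pf}
2^N\det\Omega=
\begin{cases}
\Pf(S)^2,& N\text{ even},\\[1mm]
\Pf\begin{pmatrix}0&-\bxi^\tr\\ \bxi&S\end{pmatrix}^{2},& N\text{ odd}.
\end{cases}
\end{equation}

By the \emph{slice} we mean the space $\C^4$ of the times
$(x,0,t_3,0,t_5,0,t_7,0,0,\dotsc)$. A holomorphic tau function is
\emph{admissible} if its restriction to the slice is locally the square
of a holomorphic function $\sigma$.

\medskip
{\bf 3.} For any tau function put $\sigma=\sqrt\tau$ and
$\cH_k=\sigma^{-2}P_k(D)\sigma\cdot\sigma$. We claim that
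\begin{align}
\label{H6}\cH_6&=\tfrac{45}{4}\,\e_x\eb_x,\\
\label{H8}\cH_8&=\tfrac{105}{4}\big[2(\e_x\eb_t+\e_t\eb_x)
+\e_x\eb_{xxx}+\e_{xxx}\eb_x+9u\,\e_x\eb_x\big].
\end{align}
The first identity is the first equation of the odd KP system of
\cite{dmh}. The following argument gives both.

By (i), $\cH_k$ is a polynomial of weight $k$ in the $x$-derivatives of
the $F_{1l}$. By conjugation, it is even in those with $l$ even. Use
\eqref{F14} to trade $F_{14}$ for $F_{23}$. For reasons of weight, the
part of $\cH_k$ that contains even indices is then $Q_k(F_2)$, where
\[
Q_6(f)=\alpha_0f_x^2,\qquad
Q_8(f)=\alpha f_xf_t+\beta f_xf_{xxx}+\gamma f_{xx}^2+\delta uf_x^2
\]
have constant coefficients $\alpha_0,\alpha,\beta,\gamma,\delta$. By
(iii), $\cH_k$ vanishes on solutions for which $F_2=-u$ and the variables
with odd indices are arbitrary. Hence $\cH_k=Q_k(F_2)-Q_k(u)$.

Two examples fix the constants. For $\tau=x^2+2t_2+1$ at the origin we
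have $\cH_8=0$ and $Q_8(F_2)-Q_8(u)=-128\gamma$, so $\gamma=0$. For
$\tau=y:=\sum_k kp^{k-1}t_k$ we have $F_2=2p/y$, $u=-1/y^2$ and
\[
\cH_6=\frac{45p^2}{y^4}-\frac{45}{y^6},\qquad
\cH_8=\frac{1260p^4}{y^4}-\frac{945p^2}{y^6}-\frac{1575}{y^8}.
\]
This gives $4\alpha_0=45$, $12\alpha=1260$,
$24\beta-4\delta-12\alpha=-945$ and $48\beta-4\delta=1575$. Thus
$\alpha=105$, $\beta=105/2$ and $\delta=945/4$, and polarization yields
\eqref{H6} and \eqref{H8}.

Now let $\tau$ be admissible. By (ii), near a generic point of a
component of its zero set in the slice,
\begin{equation}\label{generic}
\sigma=y^ne^{h/2},\qquad y=x-q(t_3,t_5,t_7),
\end{equation}
with $q$ and $h$ holomorphic and $n\ge1$ an integer. The function $\cH_k$
is obtained by applying $P_k(\D/\D s)$ at $s=0$ to
\begin{equation}\label{gen}
\frac{\sigma(\bt+s)\sigma(\bt-s)}{\sigma(\bt)^2}
=\frac{\big((y+b)^2-a^2\big)^n}{y^{2n}}\,
e^{\frac12h(\bt+s)+\frac12h(\bt-s)-h(\bt)} .
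\end{equation}
Here $a=s_1-q_3s_3-q_5s_5-\dotsb$ and $b=-\frac12q_{33}s_3^2-\dotsb$ are
the odd and even parts of the increment of $y$. So the pole of $\cH_k$
has order at most $\min(k,2n)$.

We have $u=-2n/y^2+O(1)$, and \eqref{H6} forces
$F_2=\kappa/y^2+O(1/y)$. The terms in $y^{-6}$ of \eqref{H6} and in
$y^{-8}$ of \eqref{H8} read
\begin{align*}
45(\kappa^2-4n^2)&=-120\,n(n-1)(n-2),\\
630(4-3n)(\kappa^2-4n^2)&=1680\,n(n-1)(n-2)(n-3).
\end{align*}
Therefore $n(n-1)(n-2)(2n-1)=0$. So $n$ is $1$ or $2$, and
$\kappa=\pm2n$. We call the sign of $\kappa$ the \emph{sign} of the
component. Conjugation reverses it, so we may suppose $\kappa=2n$.

Then $\eb_x$ has a triple pole, and \eqref{H6} gives
$\e_x=O(y^{3-2n})$. A derivative has no residue, so $\e$ is regular. Write
\[
\e=e_0+e_1y+e_2y^2+e_3y^3+\dotsb,\qquad \eb=\e-2u=4n/y^2+O(1).
\]

For $n=1$ we already have $e_1=0$. The bracket in \eqref{H8} is
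\[
\frac{96e_2}{y^4}+\frac{96e_3-16\,\D_te_0}{y^3}+O(y^{-2}),
\]
while $\cH_8=O(y^{-2})$. Hence $e_2=0$ and $6e_3=\D_te_0$.

For $n=2$ the bracket begins with $384e_1/y^5$, while $\cH_8=O(y^{-4})$.
So $e_1=0$, and the bracket begins with $768e_2/y^4$. Put
$U=h_{11}=\sum_jU_jy^j$ and $V=h_{13}=\sum_jV_jy^j$. From \eqref{gen},
\begin{align*}
\cH_6&=\frac{360U+120q_3}{y^4}-\frac{2M}{y^2}+\frac{20q_{33}}{y}+O(1),\\
M&=30U_{xx}+90U^2-30V+30q_3U-10q_3^2-18q_5,\\
\cH_8&=\frac{1680U_{xx}+5040U^2+840V-1680q_3U-840q_3^2+504q_5}{y^4}
+O(y^{-3}).
\end{align*}
The right side of \eqref{H6} is $-360e_2/y^2-540e_3/y+O(1)$. The orders
$y^{-4}$, $y^{-3}$ and $y^{-2}$ give
\[
q_3=-3U_0,\qquad U_1=0,\qquad
\Delta:=240U_2+180U_0^2+60V_0+36q_5=-360e_2 .
\]
Since $V_1=\D_tU_0$ and $q_{33}=-3\D_tU_0$, the coefficient of $y^{-1}$
in $\cH_6$ vanishes, so $e_3=0$. The order $y^{-4}$ of \eqref{H8} is
$14\Delta=20160e_2$, so $e_2=0$. We have proved the following.

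\begin{zeros}
At every point of the form \eqref{generic}, $n=1$ or $n=2$. On a positive
component $\e$ is regular, $\eb=4n/y^2+O(1)$, and at $y=0$
\begin{equation}\label{local}
\e_x=\e_{xx}=0,\qquad
\e_{xxx}=\begin{cases}\e_t,&n=1,\\ 0,&n=2.\end{cases}
\end{equation}
On a negative component the same holds with $\e$ and $-\eb$ interchanged.
\end{zeros}

{\bf 4.} Take a circle in a line of the slice parallel to the $x$-axis,
on which the admissible function $\tau$ does not vanish. The integrals
\begin{equation}\label{count}
n_+=\frac1{8\pi i}\oint x\,\eb\,dx,\qquad
n_-=-\frac1{8\pi i}\oint x\,\e\,dx
\end{equation}
count, with multiplicity, the positive and the negative zeros of $\sigma$
inside the circle, after a small generic shift of $t_3,t_5,t_7$. They are
integers and depend continuously on $\tau$. So they are locally constant
in any continuous family of admissible tau functions.

Rescale the times around a point of the slice according to their weights.
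By (ii), $\tau$ then tends, after normalization, to a Schur function.
This Schur function is admissible, because the leading part of a square
is a square. By \eqref{count}, if components of both signs pass through
the point, then it too has components of both signs. We now show that no
such Schur function exists.

Suppose that $s_\lambda$ is one, with $|\lambda|$ minimal. On the slice
$s_\lambda=\sigma_+^2\sigma_-^2$, where $\sigma_\pm$ collects the
components of sign $\pm$ and is a weighted homogeneous polynomial of
degree $n_\pm>0$. The common zeros of $\sigma_+$ and $\sigma_-$ include
the origin, so they form a variety of dimension at least two.

Let $T$ be a common zero. By minimality, the leading term of
$s_\lambda(T+\bt)$ has weight at least $|\lambda|$, so
$s_\lambda(T+\bt)=s_\lambda(\bt)$. The points of the slice with this
property form a linear subspace that is invariant under the weighted
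scaling. It is therefore a coordinate subspace, and it does not contain
the $x$-axis. Hence $s_\lambda$ is independent of at least two of
$t_3,t_5,t_7$.

Put $f=\D^2\ln\sigma_-$ and $g=\D^2\ln\sigma_+$. Comparing poles and the
decay at $x=\infty$ gives $\e=4f$ and $\eb=-4g$. On the $x$-axis
$F_2=2c(\lambda)/x^2$, where $c(\lambda)$ is the sum of the contents of
$\lambda$. So $c(\lambda)=n_+-n_-$ and $|\lambda|=2(n_++n_-)$, whence
\begin{equation}\label{content}
|c(\lambda)|<|\lambda|/2 .
\end{equation}
For generic times, let $\sigma_\pm$ have $a_\pm$ simple and $b_\pm$
double roots in $x$. The function $f_x$ has $a_-+b_-$ triple poles and a
triple zero at infinity. Counting its zeros with \eqref{local}, and doing
the same for $g_x$, we find
\begin{equation}\label{ineq}
2a_\pm+3b_\pm+3\le3(a_\mp+b_\mp).
\end{equation}
If $s_\lambda$ were independent of $t_3$, then \eqref{local} would
replace $2a_\pm$ by $3a_\pm$, and the sum of the two inequalities would
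be $6\le0$. So $s_\lambda$ is independent of $t_5$ and $t_7$. The sum of
the inequalities \eqref{ineq} gives $a_++a_-\ge6$.

Homogeneity now reads $3tf_t=-2f-xf_x$, and likewise for $g$. Set $t=1$.
The roots $x_i$ of $\sigma_+\sigma_-$, with their multiplicities $n_i$
and signs, are invariant under multiplication by cube roots of unity. Let
$r_i$ and $r_i'$ be the values at $x_i$ of $f$ and $f_{xxx}$ if the root
is positive, and of $g$ and $g_{xxx}$ if it is negative. By
\eqref{local},
\[
fg=-\sum_i\frac{n_ir_i}{(x-x_i)^2},\qquad
f_xg_x=\sum_i\frac{n_ir_i'}{x-x_i}.
\]
At a simple root, \eqref{local} and homogeneity give
$r_i'=-\frac23r_i$. This also holds for a double root at $x=0$, where
$r_i'=0$ by \eqref{local} and $r_i=0$ by the cubic symmetry. If there
were no other double root, we would get $(f_xg_x)_x=-\frac23fg$. That is
impossible, since the left side is $O(x^{-7})$ and
$fg\sim n_+n_-x^{-4}$. So there are at least three double roots, and
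$|\lambda|\ge2(6+6)=24$.

It remains to examine the partitions with no hook of length $5$ or $7$.
We list them as in \cite{anderson}. Let $\mathcal B$ be the set of hook
lengths in the first column, so that
$|\lambda|=\sum_{h\in\mathcal B}h-\binom{\#\mathcal B}{2}$. There is no
hook of length $m$ exactly when $h\in\mathcal B$ and $h\ge m$ imply
$h-m\in\mathcal B$. So $\mathcal B$ consists of the first $i$, $j$, $k$
and $l$ terms of the respective sequences
\[
(3,8,13,18,23),\qquad(1,6,11,16),\qquad(4,9),\qquad(2),
\]
with $i\le j+1$, $j\le k+2$ and $k\le l+1$. The $66$ sizes are as
follows; each entry lists them for $i=0,\dots,j+1$.
\begin{center}\footnotesize
\begin{tabular}{c|lllll}
$(k,l)$&$j=0$&$j=1$&$j=2$&$j=3$&$j=4$\\\hline
$(0,0)$&0,3&1,3,9&6,7,12,21&&\\
$(0,1)$&2,4&2,3,8&6,6,10,18&&\\
$(1,0)$&4,6&4,5,10&8,8,12,20&16,15,18,25,36&\\
$(1,1)$&5,6&4,4,8&7,6,9,16&14,12,14,20,30&\\
$(2,1)$&12,12&10,9,12&12,10,12,18&18,15,16,21,30&28,24,24,28,36,48
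\end{tabular}
\end{center}
Nine of them are even and at least $24$. In Frobenius notation, eight of
these partitions are
\[
(8,3,1|7,2,0),\quad(9,4,2|6,3,1),\quad(9,4,2|8,3,1),\quad
(10,5,3,0|7,5,2,0)
\]
and their conjugates. The pairs $(|\lambda|,|c(\lambda)|)$ are $(24,12)$,
$(28,30)$, $(30,15)$ and $(36,30)$, and all violate \eqref{content}.

The ninth has size $48$. Its set $\mathcal B$ has four elements in each
class modulo $3$, so its $3$-core is empty. By the Murnaghan--Nakayama
rule \cite{jk}, the monic polynomial
$\Pi(\lambda)s_\lambda(x,0,1,0,\dotsc)\in\mathbb Q[x]$ then has constant
term $\pm\Pi(\lambda)/\prod_{3|h}(h/3)$, where the product runs over the
hook lengths divisible by $3$. The largest hook has length $23$, so this
number is divisible by $23$ exactly once. But a monic rational polynomial
that is a square has a rational square root. This contradiction proves
the next statement.

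\begin{signs}
For an admissible tau function, a positive and a negative component of
the zero set in the slice never meet.
\end{signs}

{\bf 5.} Let $\tau$ be a finite Grammian whose restriction to the slice
is $\sigma^2$. We assume that $\sigma$ is an exponential polynomial, that
is, a finite sum of polynomials times exponentials of linear forms.

By \eqref{darboux} and its adjoint, $e^{-\eta}\psi$ and $e^{\eta}\psi^*$
are rational in $z$, with denominators independent of the times. Such
solutions form the rational Grassmannian \cite{sw,wilson}. So, after
removing the exponential of a linear form, we can write
\[
\tau=\tau_\Lambda:=\det\big(c_i(z^{j-1}e^{\eta})\big)_{i,j=1}^d .
\]
Here $c_1,\dots,c_d$ is a basis of a $d$-plane $\Lambda$ of linear forms
on a finite-dimensional algebra $\mathcal A=\C[z]/(\varphi(z))$. Every
$d$-plane $\Lambda'$ gives a Wronskian tau function $\tau_{\Lambda'}$.
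The flows act on these planes through multiplication by $e^\eta$, and
$\tau_{\Lambda'}(0)$ is a Pl\"ucker coordinate of $\Lambda'$.

Let $\ell_1,\dots,\ell_r$ be the linear forms on the slice whose
exponentials occur in $\sigma$ or in $e^\eta\in\mathcal A$. Let $G$ be
the Zariski closure of $\{(\bt,e^{\ell_1},\dots,e^{\ell_r})\}$ in
$\C^4\times(\C^*)^r$. It is a connected commutative algebraic group
acting on the $d$-planes, and the identity $\tau=\sigma^2$ extends to it.
Hence $\tau_{\Lambda'}$ is admissible for every $\Lambda'$ in the orbit
$G\Lambda$. By Hurwitz's theorem, the same holds on the closure $Y$ of
this orbit, which is an irreducible projective variety.

Consider the hyperplane section
$\Theta=\{\Lambda'\in Y:\tau_{\Lambda'}(0)=0\}$. By \S 4, each point of
$\Theta$ has a sign, namely that of the components through the origin. By
\eqref{count}, this sign is locally constant. We claim that it is
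constant.

If $\dim Y\ge2$, this holds because $\Theta$ is connected. If
$\dim Y=0$, then $\Theta$ is empty by (ii). Suppose that $\dim Y=1$. The
normalization of $Y$ is then $\mathbb P^1$, and it consists of an open
orbit and one or two fixed points. By (ii), the fixed points are not in
$\Theta$, and the vector field $\D$ is not zero. So $\D_t$ is a constant
multiple of $\D$, and \eqref{local} gives $\e_x=\e_{xx}=\e_{xxx}=0$ at
the positive points. Suppose that there are $k_+>0$ positive and $k_->0$
negative points. The rational function $\e_x$ has $k_-$ triple poles and
no others, has $k_+$ zeros of order at least three, and vanishes at the
fixed points. Hence $k_+<k_-$. The function $\eb_x$ gives $k_-<k_+$, and
the claim follows.

Conjugating if necessary, we take the sign to be positive. For every
$\Lambda'\in Y$, the function $\e$ then has no polar component, so it is
holomorphic on the slice. Its value at the origin is a regular function
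on $Y\setminus\Theta$. The maximum principle, applied on a small circle
in the $x$-plane, shows that this function is bounded near each point of
$\Theta$. So it extends to the normalization of $Y$ and is constant. By
\eqref{B3},
\[
B_3=\D^3+3u\D .
\]
It follows that, on the slice, both $\psi^*(\bt,z)$ and
\[
\chi(\bt,z):=-z^{-1}\D\psi(\bt,-z)
\]
solve $\phi_t=\phi_{xxx}+3(u\phi)_x$. Both have the form
$e^{-\eta}(1+O(z^{-1}))$, with coefficients that are regular functions on
$Y\setminus\Theta$.

We compare them order by order, in the manner of \cite{krichever}.
Suppose that $\psi^*-\rho\chi=e^{-\eta}(wz^{-m}+\dotsb)$ for some
$\rho\in1+z^{-1}\C[z^{-1}]$. The equation gives $w_x=0$. By (ii), the
$x$-translates of $Y\setminus\Theta$ cover $Y$. So $w$ extends regularly
to $Y$ and is a constant, which we absorb into $\rho$. By induction,
\begin{equation}\label{rho}
\psi^*=\rho(z)\chi,\qquad \rho\in1+z^{-1}\C[[z^{-1}]].
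\end{equation}
In terms of operators, this says that $K^*\D K=\D\,\rho(-\D)^{-1}$ has
constant coefficients. That is equivalent to the BKP constraint
\eqref{bkp}.

\medskip
{\bf 6.} We now construct constrained data for any finite Grammian that
satisfies \eqref{bkp}. The construction rests on the description of BKP
solutions by isotropic subspaces \cite{kl}.

In \eqref{rho}, the series $\rho$ is rational, because it is a quotient
of rational functions of $z$. It is even, because $K^*\D K$ is
skew-adjoint. So $\rho(z)=m(z)m(-z)$ with $m$ rational and
$m(\infty)=1$. Replacing $\psi$ by $m\psi$ multiplies $\tau$ by the
exponential of a linear form and makes $\psi^*=\chi$. After a shift of
$x$ we may also assume $\tau(0)\neq0$.

Consider the symmetric form
\[
(v,w)=\frac1{2\pi i}\oint v(z)w(-z)\frac{dz}{z}
\]
on a large circle. Let $I$ be the span of the rational functions
$\D^j\psi(0,z)$ with $j\ge1$. The KP bilinear identity, with
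$\psi^*=\chi$, shows that $I$ is isotropic and orthogonal to $\psi(x,z)$.
(Here the other times are zero and $x$ is small.) We need two remarks.

First, a polynomial $v\in I$ has $v(0)^2=(v,v)=0$, so it is orthogonal to
all entire functions. Second, a function $e^{xz}O(z^{-1})$ that is
orthogonal to $I$ is zero. Indeed, by Taylor expansion it is orthogonal
to $\D^j\psi(x,z)$ for all $j\ge1$, and one of these pairings equals its
leading coefficient up to sign.

The elements of $I$ have a common denominator, so $I\cap\C[z]$ has a
finite-dimensional complement in $I$. Let $v_1,\dots,v_N$ be a basis of
one. Write $[\,\cdot\,]_-$ for the part of a Laurent series with negative
powers of $z$, and define
\begin{gather*}
\xi_i=(e^\eta,v_i),\qquad
\xi^*_j=-\frac1{2\pi i}\oint e^{-\eta}v_j\,dz,\\
\omega_j=-e^\eta[e^{-\eta}v_j]_-,\qquad \Omega_{ij}=(\omega_j,v_i).
\end{gather*}
By the residue theorem, $\bxi$ and $\bxi^*$ are data of the kind allowed
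in a finite Grammian. We have $\D\omega_j=e^\eta\xi_j^*$, and $\omega_j$
is the potential $\Omega(e^\eta,\xi_j^*)$. So $\Omega$ is a potential for
$\bxi$ and $\bxi^*$.

At zero even times $\eta$ is odd in $z$, which gives $\xi^*_j=\D\xi_j$.
There the entire function $v_j+\omega_j$ takes the value $\xi_j$ at
$z=0$. Since $(v_i,v_j)=(\omega_i,\omega_j)=0$, we get
\[
\xi_i\xi_j=(v_i+\omega_i,v_j+\omega_j)=\Omega_{ij}+\Omega_{ji}.
\]
So the constraints \eqref{constraint} hold.

Now let only $x$ be nonzero. By the first remark, each $\omega_j$ is
orthogonal to $I\cap\C[z]$. If $\Omega a=0$, then $\sum a_j\omega_j$ is
orthogonal to $I$, and it vanishes by the second remark. Then
$\sum a_jv_j$ is a polynomial, so $a=0$. Hence $\Omega$ is invertible.
The function
\[
\tilde\psi=e^\eta-\sum_j\omega_j(\Omega^{-1}\bxi)_j
\]
of \eqref{darboux} is orthogonal to $I\cap\C[z]$ and to every $v_i$. The
second remark, applied to $\tilde\psi-\psi$, gives $\tilde\psi=\psi$.
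Therefore $\tau$ is a constant multiple of $\det\Omega$.

Finally, no time can be spared. The only odd hook lengths greater than
one of the partitions $(2,2)$, $(4,2)$ and $(4,2,1,1)$ are $3$, $5$ and
$7$, respectively. At zero even times,
\begin{equation}\label{examples}
s_{(2,2)}=\frac{x^4}{12}-xt_3,\qquad
s_{(4,2)}=\frac{x^6}{80}-xt_5,\qquad
s_{(4,2,1,1)}=\frac{x^8}{448}-xt_7 .
\end{equation}
These are finite Grammians, by Giambelli's formula. None of them is a
square, so none satisfies \eqref{bkp}, and neither do their conjugates.
Yet each becomes a square when its one higher odd time is set to zero.

Sections 5 and 6, together with \eqref{pf}, give our main result.

\begin{main}
For a finite Grammian $\tau$ of the KP hierarchy, the following are
equivalent.
\begin{enumerate}
\item The function $\tau(t_1,0,t_3,0,t_5,0,t_7,0,0,\dotsc)$ is the square
of an exponential polynomial.
\item The Lax operator of $\tau$ or of $\bar\tau$ satisfies the BKP
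constraint \eqref{bkp}.
\item Up to a constant and the exponential of a linear form in the times,
$\tau$ or $\bar\tau$ equals a finite Grammian whose data satisfy
\eqref{constraint}.
\end{enumerate}
In that case, up to the same factor, $\tau$ is the square of the Pfaffian
in \eqref{pf} as a function of all the odd times.

The choice of times is optimal. Let $J$ be a set of odd indices that
contains $1$. Being a square in the times $t_j$, $j\in J$, with the other
times zero, implies 2 and 3 for all finite Grammians if and only if $J$
contains $3$, $5$ and $7$.
\end{main}

In particular, by the last example in \eqref{examples}, the three
variables $t_1,t_3,t_5$ of the BKP equation itself are not enough.

\medskip
{\bf 7.} The zero background entered only in \S 5 and \S 6. We do not
claim the equivalence above on an arbitrary background, but the argument
of \S 5 carries over to theta functions.

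Let $C$ be a compact Riemann surface with a point $P$ and a local
parameter $z^{-1}$ at $P$. Let $U_k$ now denote the corresponding KP
directions in the Jacobian. For every $Z$, the function
$\theta(\sum_kU_kt_k+Z)$ times the exponential of a fixed quadratic form
is a tau function \cite{sw}. Let $Y$ be a translate of an abelian
subvariety of dimension at least two that is tangent to
$U_1,U_3,U_5,U_7$. Suppose that the theta divisor cuts twice a divisor
on $Y$.

The tau functions with $Z\in Y$ are then admissible. Their sign is
constant, because an ample divisor on $Y$ is connected. We may take it to
be positive, since conjugation only replaces $(Y,z)$ by $(-Y,-z)$. As in
\S 5, $\e_x$ is bounded on $Y$, so it is constant. Therefore $L$ and
$L^\natural=-\D^{-1}L^*\D$ both solve $X_t=[\D^3+3u\D,X]$.

Any solution $X$ of this equation has a leading coefficient that is
independent of $x$. If that coefficient is a regular function on $Y$ away
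from the theta divisor, it is constant, as in \S 5. Subtracting powers of
$L$ one at a time, we get $L^\natural=\nu(L)$ for a series
$\nu(z)=z+O(z^{-1})$ with constant coefficients.

Thus $\D\psi(x,z)$ and $\psi^*(x,-\nu(z))$ are eigenfunctions of $L^*$
with the same eigenvalue, and they differ by a factor independent of $x$.
At a fixed generic $x$, the ratios $\D^j\psi^*/\psi^*$ generate the
function field of $C$. The substitution $z\mapsto-\nu(z)$ takes them to
the ratios $\D^{j+1}\psi/\D\psi$, which lie in the same field. It
therefore defines a holomorphic map $C\to C$ that fixes $P$ with
derivative $-1$. The genus is at least two, so this map is an
automorphism of finite order. Its square has derivative $1$ at $P$ and is
the identity.

\begin{curves}
Suppose that the theta divisor of $C$ cuts twice a divisor on a translate
of an abelian subvariety of dimension at least two, tangent to
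$U_1,U_3,U_5,U_7$. Then $C$ has a nontrivial involution that fixes $P$.
\end{curves}

This complements the criterion of Krichever \cite{krichever}, in which
the intersection is assumed to be reduced and a condition is imposed on
the derivative of $\theta$ along $U_2$.

\end{document}
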